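\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,xcolor,mdframed,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\renewcommand{\paragraph}[1]{\medskip\noindent{\bf #1}}
\newcommand{\local}{$\mathsf{LOCAL}$}
\newcommand{\hw}{\widehat{w}}

\begin{document}
\title{Deterministic $(\Delta-\sqrt{\Delta}+O(1))$ Coloring\\ in the Congested Clique Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study vertex coloring with fewer than $\Delta$ colors in the \emph{Congested Clique}, where $\Delta$ is the maximum degree. Earlier constant-round algorithms for general graphs use $\Delta+1$ colors deterministically, or $\Delta$ colors with randomization.

Our main result is a \emph{deterministic} $O(1)$-round algorithm that, for every $k\ge0$ with $k(k+1)<\Delta$, finds a $(\Delta+1-k)$-coloring or reports that none exists. It also yields an $O(1)$-round algorithm that colors every graph $G$ with at most $\max\{\chi(G),\Delta-\sqrt\Delta+5/2\}$ colors. For $k(k+1)>\Delta$ and at least three colors, the decision problem is NP-complete even when $\Delta$ is fixed. We thus cover the whole tractable range of Molloy and Reed, except for the boundary case $\Delta=k(k+1)$.
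\end{abstract}

\section{Introduction}
In the congested clique model \cite{LPPP05}, the $n$ vertices of a graph $G$ are processors, each of which starts out with its own adjacency list. In one round, every processor may send a word of $O(\log n)$ bits to every other one. Local computation is unrestricted. We ask how few colors suffice for coloring $G$ in a constant number of rounds.

\paragraph{Coloring in the Congested Clique Model.}
Parter \cite{Par18} gave a randomized $(\Delta+1)$-coloring algorithm with $O(\log\log\Delta\cdot\log^*\Delta)$ rounds. This was improved to $O(\log^*\Delta)$ by Parter and Su \cite{PS18}, and to $O(1)$ by Chang et al.\ \cite{CFGUZ19}. Czumaj, Davies and Parter \cite{CDP20} achieved $O(1)$ rounds deterministically, and Coy et al.\ \cite{CCDM23} extended this to $(\deg+1)$-list coloring. With the round complexity settled, the parameter left to improve is the number of colors. Fischer, Halld\'orsson and Maus \cite[arXiv version, Theorem 1.3]{FHM23} saved one color, with a randomized $O(1)$-round algorithm for $\Delta$-coloring. For general graphs we know of no deterministic constant-round algorithm with $\Delta$ colors, and of no constant-round algorithm with $\Delta-1$ colors.

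\paragraph{Coloring with Fewer than $\Delta$ Colors.}
Write the number of colors as $c=\Delta+1-k$, and let $\Delta$ be a large constant. Emden-Weinert, Hougardy and Kreuter \cite{EHK98} showed that $c$-colorability is NP-complete when $k(k+1)>\Delta$ and $c\ge3$. Molloy and Reed \cite{MR14} showed that it is in P when $k(k+1)\le\Delta$. Bamas and Esperet \cite{BE19} carried their method over to the \local\ model in the range $(k+1)(k+2)\le\Delta$. In that range, Flin, Halld\'orsson, Jakob and Maus \cite{FHJM26} obtained $\widetilde O(\log^2n)$ deterministic rounds and $\widetilde O(\log^4\log n)$ randomized rounds, the latter dropping to $O(\log^*n)$ for $\Delta\ge\log^{50}n$. These results allow unbounded messages. Flin and Halld\'orsson \cite{FH26} gave a semi-streaming algorithm for $(\Delta-1)$-coloring, and proved that one-pass algorithms need $\Omega(nk)$ space.

\subsection{Main Results and Our Approach}
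\begin{mdframed}[hidealllines=true,backgroundcolor=gray!25]
\begin{theorem}\label{thm:main}
There is a deterministic congested clique algorithm that, given a graph of maximum degree $\Delta$ and an integer $k\ge0$ with $k(k+1)<\Delta$, computes a $(\Delta+1-k)$-coloring or correctly reports that none exists. Its number of rounds is bounded by an absolute constant.
\end{theorem}
\end{mdframed}
The case $k=1$ is a deterministic constant-round version of Brooks' theorem for all $\Delta\ge3$. The algorithm can also find the right number of colors by itself. Let $k_0$ be the largest integer with $k_0(k_0+1)<\Delta$, and let $c_0=\Delta+1-k_0<\Delta-\sqrt\Delta+5/2$.
\begin{mdframed}[hidealllines=true,backgroundcolor=gray!25]
\begin{theorem}\label{thm:opt}
Every graph $G$ of maximum degree $\Delta\ge1$ can be colored with $\max\{\chi(G),c_0\}$ colors in $O(1)$ deterministic rounds. In particular, the coloring is optimal whenever $\chi(G)\ge c_0$.
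\end{theorem}
\end{mdframed}
We leave open the case $\Delta=k(k+1)$. We also claim no round lower bound beyond the threshold, since NP-hardness does not imply one in this model. Our algorithm uses superpolynomial local computation. For the full range of Theorem~\ref{thm:main} this is unavoidable unless $\mathrm P=\mathrm{NP}$: a graph on $k+3$ vertices is $3$-colorable exactly when its join with a $(c-3)$-clique is $c$-colorable.

\paragraph{The Challenges and the New Techniques.}
The combinatorial outline is that of Molloy and Reed \cite{MR14}, building on \cite{Ree98}. One splits the graph into sparse vertices and almost-cliques, removes subgraphs called reducers, and contracts color classes inside each almost-clique. The sparse vertices gain repeated colors in their neighborhoods from a random trial. The cliques are colored last, in decreasing order of external degree. All earlier steps must be \emph{frugal}, so that no color is blocked on nearly all of a clique. The extra edges between heavy neighbors of a clique, the use of color swaps, and the elimination of a clique at the price of one new edge also come from that work. We prove all the versions that we need. A deterministic constant-round algorithm faces three further obstacles.

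First, when $\Delta>\sqrt n$ a vertex cannot collect the edges inside its neighborhood. It then cannot tell whether it is sparse, or whether a given seed is good for it. We construct a partition into small blocks that preserves the edge density of \emph{every} neighborhood. The errors are bounded by quadratic forms, and spectral sparsification makes these forms small enough to be communicated.

Second, the known constant-round list coloring algorithms do not guarantee frugality. We reduce frugal list coloring to $O(1)$ instances of $(\deg+1)$-list coloring. The reduction uses the left-over subgraph of \cite{Par18} and the palette partitioning of \cite{CFGUZ19}. For small $\Delta$ some constraints fail, and we repair them at one node by a counting argument in the style of Rosenfeld \cite{Ros20}.

Third, a clique needs all $c$ colors, so it cannot be colored greedily. We cut the cliques and their palettes into matching pieces, so small that all remaining conflicts fit in one node. A switching argument in the style of Erd\H os and Spencer \cite{ES91} shows that the restricted instance is still solvable.

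\paragraph{Paper Organization.}
Section~\ref{sec:tools} develops the derandomization tools and the partition. Section~\ref{sec:structure} computes the structure of the graph. Section~\ref{sec:color} gives the coloring procedures and proves both theorems.

\section{Derandomization Tools in the Congested Clique}\label{sec:tools}
We use three published results, in addition to the Lov\'asz Local Lemma and standard concentration bounds.
\begin{itemize}
\item \emph{Routing} \cite{Len13}. If each node sends and receives $O(n)$ words, all of them can be delivered in $O(1)$ deterministic rounds. In particular, a fixed \emph{leader} can collect $O(n)$ words and make them known to all nodes.
\item \emph{List coloring} \cite{CCDM23}. If each vertex has a list with more colors than its degree, a proper list coloring can be computed in $O(1)$ deterministic rounds.
\item \emph{Sparsification} \cite{BSS12}. For vectors $a_i\in\mathbb R^d$ there are weights $\omega_i\ge0$, only $O(d)$ of them nonzero, such that $\sum_i\langle a_i,x\rangle^2\le\sum_i\omega_i\langle a_i,x\rangle^2\le2\sum_i\langle a_i,x\rangle^2$ for all $x$.
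\end{itemize}
The case $k=0$ is covered by list coloring, and for bounded $\Delta$ the leader can collect $G$. We therefore assume that $k\ge1$ and that $\Delta$ exceeds a large absolute constant. With $c=\Delta+1-k$, the hypothesis gives
\[
k<\sqrt\Delta\qquad\text{and}\qquad k^2\le c-2 .
\]
Throughout, we set
\[
\rho=1/\lceil\Delta^{1/200}\rceil,\qquad \alpha=\rho^6=\Theta(\Delta^{-0.03}),\qquad \tau=\sqrt\rho\,\Delta .
\]
We write $e(U)$ for the number of edges inside $U$, and $f(U)=\sum_{u\in U}f(u)$. Vertex partitions and partial colorings take $O(n)$ words, so we keep them known to all nodes. All algorithms below are deterministic.

A probability is \emph{negligible} if it is $\Delta^{-\omega(1)}$, uniformly over all inputs. We often use the following form of the Chernoff bound: a sum of independent variables in $[0,\rho\Delta]$ with mean at most $M$ exceeds $2M+\tau$ with negligible probability.

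\subsection{Selecting and Repairing a Sample}
The first lemma combines Newman's sampling argument \cite{New91} with the seed selection of \cite{CPS17,Par18}.

\begin{lemma}\label{lem:seed}
Consider a finite probability space known to all nodes. Suppose that each node has an integer cost in $[0,n^{O(1)}]$, computed by a common rule from the outcome and $n^{O(1)}$ bits of its memory. In $O(1)$ rounds the nodes can agree on an outcome whose total cost exceeds the expected total cost by at most $1/2$.
\end{lemma}
\begin{proof}
There are $2^{n^{O(1)}}$ possible cost functions. By Hoeffding's inequality and a union bound, for some constant $h$ there is a list of $n^h$ outcomes on which the average of each such function is within $1/(2n)$ of its expectation. All nodes compute the first such list and index it by $h$ digits in base $n$. They fix the digits one at a time. Each node sends to node $j$ the sum of its costs over all indices that extend the current prefix by the digit $j$. Node $j$ announces the total, and a digit with the smallest total is adopted. The average cost over the remaining indices never increases.
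\end{proof}

A \emph{test} is a condition on the outcome that some single node can evaluate and that fails with negligible probability. Given $n\Delta^{O(1)}$ tests and any constant $a$, Lemma~\ref{lem:seed} finds an outcome that fails at most $n/\Delta^a$ of them. In particular, \emph{if $\Delta>\sqrt n$, it finds an outcome that passes all tests.}

For smaller $\Delta$ we need a repair step, in the spirit of \cite{Bec91,HMP24}. Suppose that the outcome consists of at most $n$ independent variables $X_y$. Suppose also that each test reads $\Delta^{O(1)}$ variables, that each variable is read by $\Delta^{O(1)}$ tests, and that tests and values are described by $\Delta^{O(1)}$ words. A \emph{packing test} has the form $\sum_yf_y(X_y)\le t$ with all $f_y\ge0$. On a partial assignment, the sum runs over the assigned variables.

\begin{mdframed}[backgroundcolor=gray!15]
\textbf{Procedure $\mathsf{TwoSamples}$}
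\begin{enumerate}
\item Compute a \emph{first sample} that fails at most $n/\Delta^a$ tests. Discard all variables read by failed tests. A test is \emph{hit} if it reads a discarded variable.
\item Let $Y$ be the set of variables read by hit tests. The leader collects all tests that read a variable of $Y$. It finds and announces a \emph{second sample}, defined on $Y$ only, that passes all hit tests and all packing tests.
\end{enumerate}
\end{mdframed}
For a large enough constant $a$, the leader handles $O(n)$ words, so the procedure takes $O(1)$ rounds. The second sample exists by the Local Lemma, since the failure probabilities are negligible and the dependency degree is $\Delta^{O(1)}$. This remains true if the hit tests are replaced, after Step~1, by other tests on the same variables. The procedure guarantees two things:
\begin{itemize}
\item Every packing test is passed by the retained part of the first sample, and also by the second sample.
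\item Every test is passed by one of these two samples with all of its variables assigned.
\end{itemize}

\subsection{A Partition that Preserves Neighborhood Densities}
\begin{lemma}\label{lem:partition}
Let $H$ be a graph with at most $n$ vertices and maximum degree at most $\Delta$. Let $\mathcal F$ be a family of $O(n)$ functions $f:V(H)\to[0,1]$ with $f(V(H))\le\Delta$, each known to some node, that includes the indicators of all neighborhoods. In $O(1)$ rounds one can partition $V(H)$ into $m\le2\Delta^{0.6}$ blocks such that, for every block $B$ and every vertex $v$:
\begin{enumerate}
\item[(i)] $m\,f(B)=f(V(H))\pm\Delta^{0.9}$ for all $f\in\mathcal F$;
\item[(ii)] $m^2e(N(v)\cap B)=e(N(v))\pm\Delta^{1.95}$;
\item[(iii)] some node knows $N(v)\cap B$ and all edges of $H[B]$ incident to this set.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\Delta\le\sqrt n$, take $m=1$ and let each vertex collect the adjacency lists of its neighbors. Now let $\Delta>\sqrt n$, so that all tests can be passed. Put $r=\lceil\Delta^{0.01}\rceil$ and $s=\lceil\Delta^{0.2}\rceil$. Starting from a single block, we perform $60$ steps, each of which splits every block into $r$ blocks. Consider a step that starts with $m'$ blocks. Let $D=2\Delta/m'$, and assume inductively that $|B|\le2n/m'$ and $f(B)\le D$ for all blocks $B$ and all $f\in\mathcal F$.

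\emph{Preparing the tests.} Split each block at random into $\lceil D/s\rceil$ \emph{chunks}. By the Chernoff bound and Lemma~\ref{lem:seed}, we can ensure that each chunk has at most $2ns/\Delta$ vertices and contains at most $2s$ neighbors of any vertex. Give each chunk $C$ a team of $s$ helper nodes, which makes $O(\Delta)$ helpers in total. The helpers of $C$ divide $V(H)$ evenly, and each learns $N(v)\cap C$ for its own vertices $v$. This is $O(n)$ words per helper.

Let $B$ be the block containing $C$, and let $M$ be the adjacency matrix of $H[B]$. For a vector $x$ supported on $C$,
\[
\|Mx\|^2=\sum_{u\in B}\langle \mathbf 1_{N(u)\cap C},x\rangle^2 .
\]
Each helper sparsifies its own part of this sum to $O(|C|)$ terms and rounds the weights up to integers. Evaluating at unit vectors shows that the weights of nonzero terms are $O(n)$. The helpers of $C$ exchange the results, which takes $O(|C|s^2)=O(ns^3/\Delta)=O(n)$ words each. Now every helper of $C$ can compute $\|Mx\|^2$ within a factor of $3$, for every $x$ supported on $C$.

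\emph{Splitting.} Let every vertex of $B$ join one of $B_1,\dots,B_r$ uniformly and independently. We test that
\[
f(B_j)=f(B)/r\pm\sqrt D\log\Delta\qquad\text{and}\qquad|B_j|=|B|/r\pm\sqrt{2n/m'}\log\Delta .
\]
After multiplication by $m'r$, these errors are $O(\Delta^{0.81})$ and $O(n^{0.81})$. Summing over the steps gives (i) and the inductive assumption.

For (ii), fix $v$ and $j$. Let $y=\mathbf 1_{N(v)\cap B}$ and $x=r\mathbf 1_{N(v)\cap B_j}-y$, and let $x^C$ be the restriction of $x$ to a chunk $C$. The vector $x^C$ is supported on at most $2s$ coordinates. These are independent, with mean zero and variance at most $r$. Hence $\mathbb E\|Mx^C\|^2\le2srD$. Changing the choice of one vertex changes $\|Mx^C\|$ by at most $r\sqrt D$. By McDiarmid's inequality, $\|Mx^C\|\le r\sqrt{sD}\log\Delta$ except with negligible probability. The helper of $C$ responsible for $v$ can test this bound up to a constant factor.

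We fix an outcome that passes all the tests. Summing over the $O(D/s)$ chunks of $B$ gives $\|Mx\|=O(rD^{3/2}s^{-1/2}\log\Delta)$. Therefore
\[
2\,\bigl|r^2e(N(v)\cap B_j)-e(N(v)\cap B)\bigr|=\bigl|(2y+x)^{\top}Mx\bigr|\le(r+1)\sqrt D\,\|Mx\|=O(r^2D^2s^{-1/2}\log\Delta).
\]
After multiplication by $m'^2$ this is $O(\Delta^{1.92}\log\Delta)$, and summing over the steps gives (ii).

At the end $m=r^{60}=(1+o(1))\Delta^{0.6}$, so each $H[B]$ has $O(n\Delta/m^2)=O(n)$ edges. For (iii), give each block $\lceil\Delta/m\rceil$ helpers. Each of them learns $H[B]$, together with $N(v)\cap B$ for its share of $O(nm/\Delta)$ vertices $v$. Every node sends and receives $O(n)$ words.
\end{proof}

\section{Decomposing and Simplifying the Graph}\label{sec:structure}
\subsection{Computing the Almost-Cliques}
Define the sparsity of a vertex by
\[
\mu(v)=\Delta^2-2e(N(v))=\Delta(\Delta-\deg v)+\sum_{u\in N(v)}\bigl(\Delta-|N(u)\cap N(v)|\bigr).
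\]
It bounds both the number of non-edges inside $N(v)$ and the number of edges leaving $N(v)$.

\begin{lemma}\label{lem:acd}
For any graph with at most $n$ vertices and maximum degree at most $\Delta$, one can compute in $O(1)$ rounds a family of disjoint vertex sets, called \emph{almost-cliques}, such that:
\begin{enumerate}
\item[(i)] each almost-clique $A$ has $\Delta\pm O(\alpha\Delta)$ vertices, and $O(\alpha\Delta^2)$ edges leave it;
\item[(ii)] each vertex of $A$ has at least $0.89\Delta$ neighbors in $A$, and each other vertex has at most $0.91\Delta$ neighbors in $A$;
\item[(iii)] each vertex $v$ with $\mu(v)<\alpha\Delta^2$ lies in an almost-clique.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:partition}, every vertex can estimate its sparsity within $2\Delta^{1.95}=o(\alpha\Delta^2)$. Call it \emph{dense} if the estimate is at most $10\alpha\Delta^2$.

Let $u,v$ be dense and let $t=|N(u)\cap N(v)|$. A pair with one end in $N(u)\cap N(v)$ and the other in $N(u)\setminus N(v)$ is either a non-edge of $N(u)$ or an edge leaving $N(v)$. So $t(\deg u-t)=O(\alpha\Delta^2)$, and $t$ is either $O(\alpha\Delta)$ or $\Delta-O(\alpha\Delta)$. Having at least $\Delta/2$ common neighbors is therefore an equivalence relation on the dense vertices.

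Call an equivalence class \emph{essential} if it contains a vertex $v$ with $\mu(v)<\alpha\Delta^2$. All but $\Delta/4$ neighbors $u$ of such a $v$ satisfy $|N(u)\cap N(v)|\ge\Delta-4\alpha\Delta$. For these, $\mu(u)\le\mu(v)+2\Delta|N(v)\setminus N(u)|\le9\alpha\Delta^2$. Hence the class contains all but $\Delta/4$ vertices of $N(v)$.

We now find pairwise inequivalent dense \emph{pivots}, including one from each essential class. If $\Delta\le\sqrt n$, every dense vertex determines its class from the adjacency lists of its neighbors, and we take the smallest identifier in each class.

If $\Delta>\sqrt n$, we compare vertices along an expander, as in parallel equivalence class sorting \cite{DGJ16}. Partition the $n$ nodes at random into $\Delta$ buckets of almost equal size. The neighborhood of a dense vertex misses a given bucket with probability at most $e^{-0.49}<0.62$. By Azuma's inequality and Lemma~\ref{lem:seed}, we can make each such neighborhood meet $\Delta/3$ buckets. Each essential class then meets $\Delta/12$ buckets.

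Fix a constant-degree expander on the buckets in which any two disjoint sets of at least $\Delta/40$ buckets are joined by an edge. Any $\Delta/12$ buckets induce a component of size at least $\Delta/40$, since smaller components could be grouped into two such sets. For each expander edge, one node collects the adjacency lists of the two buckets. It reports the equivalence relation on their dense vertices to the leader, using $O(n/\Delta)$ words. In the transitive closure of the reports, each essential class contains a part of size at least $\Delta/40$. The leader collects the neighborhood of one vertex from each part of this size, and keeps one such vertex per class.

For a pivot $p$, let $A=\{u:|N(u)\cap N(p)|\ge0.9\Delta\}$. Then $|A\setminus N(p)|\le\mu(p)/(0.9\Delta)$ and $|N(p)\setminus A|\le\mu(p)/(0.1\Delta)$. Both are $O(\alpha\Delta)$, which gives (i) and (ii). Distinct pivots have $O(\alpha\Delta)$ common neighbors, so their sets are disjoint. A vertex equivalent to $p$ lies in $A$, which gives (iii). Finally, disjointness shows that there are $O(n/\Delta)$ pivots. Their neighborhoods can thus be announced, and each vertex determines its own set.
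\end{proof}
We fix one node in each almost-clique as its \emph{head}.

\subsection{Removing Reducers}
A \emph{reducer} is a pair $(K,S)$, where $K$ is a clique on $c-1$ vertices and $S$ is an independent set of $k+1$ vertices completely joined to $K$. The vertices of $K$ have degree $\Delta$ inside the reducer, so they have no other neighbors. Every $c$-coloring is constant on $S$. Hence deleting $K$ and identifying $S$ into one \emph{new} vertex preserves $c$-colorability in both directions. We call this a \emph{reduction}. The new vertex has degree at most $k(k+1)<\Delta$, and no other degree increases.

\begin{lemma}\label{lem:reduce}
In $O(1)$ rounds one can perform a sequence of reductions after which every reducer has at most $k^2\le c-2$ leaving edges. A $c$-coloring of the resulting graph $G'$ can be turned into one of $G$ in $O(1)$ rounds.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:acd} to $G$. Call an almost-clique a \emph{candidate} if it consists of a $(c-1)$-clique $K_0$ completely joined to an independent set $S_0$ with $|S_0|\ge2$. This can be read off the degrees inside the almost-clique. At most $k(k+1)$ edges lead from $S_0$ out of the candidate, so the leader can collect these edges for all candidates.

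The leader then repeats the following as long as possible. It finds an unreduced candidate that forms a reducer with clique $K_0$ once some new vertices (possibly none) are added to $S_0$, and it reduces it. It can do so because it knows all edges at the sets $S_0$, and thus at the new vertices. It sends the adjacency list of each new vertex to one of the nodes merged into it. Given a coloring of $G'$, it undoes the reductions in reverse order.

Let $(K,S)$ be a reducer of $G'$. New vertices have degree below $\Delta$. So $K$ consists of original vertices, and each new vertex of $S$ has at most $k-1$ neighbors outside $K$. If $S$ has at most one original vertex, then at most $k+k(k-1)=k^2$ edges leave the reducer.

Suppose that $S$ has at least two original vertices. In $G$, each $v\in K$ has $\mu(v)=O(k\Delta)<\alpha\Delta^2$. It thus lies in an almost-clique, which by (ii) contains most of $K$. So $K$ lies in a single almost-clique $A$, and by (ii) so do the original vertices of $S$. Since $K$ has survived, $A$ was not reduced, and all its vertices are present in $G'$. By (i) and (ii), each vertex of $A\setminus K$ has a neighbor in $K$, and so belongs to $S$. Hence $A$ is a candidate that the leader could still reduce, a contradiction.
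\end{proof}

From now on, $G$ denotes a graph of maximum degree at most $\Delta$ in which every reducer has at most $c-2$ leaving edges. We fix its almost-cliques by Lemma~\ref{lem:acd}. An edge or a neighbor of $v\in A$ is \emph{external} if it leads or lies outside $A$.

\subsection{Splitting an Almost-Clique into Classes}
\begin{lemma}\label{lem:classes}
In $O(1)$ rounds, the head of every almost-clique $A$ can compute $\max\{\chi(G[A]),c\}$. If this equals $c$, it can also partition $A$ into $c$ independent \emph{classes}, some possibly empty, of which all but $O(\alpha\Delta)$ are singletons.

Call a class \emph{wide} if it has more than $0.6\Delta$ external edges. If $A$ has a wide class $S$, then $S$ is the only one, no class is empty, and the \emph{gap} $d=k+1-|S|$ is nonnegative. Moreover:
\begin{enumerate}
\item[(a)] each vertex of $S$ has at most $k$ external neighbors;
\item[(b)] each singleton is adjacent to all of $S$ and has a neighbor in every class but its own;
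\item[(c)] for each singleton $u$, the number of its external neighbors, plus the number of classes other than $S$ that contain two neighbors of $u$, is at most $d$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $z=|A|-c$, so that $|z|=O(\alpha\Delta)$. If $z\le0$, use singletons and empty classes. Otherwise we compute a partition into exactly $c$ nonempty independent sets that minimizes the sum of squared sizes, or we find that there is none. A matching of $z$ non-edges gives such an optimal partition. If $\Delta\le\sqrt n$, the head collects $G[A]$, so assume $\Delta>\sqrt n$.

\emph{The case $z>2k$.} Each vertex has at least $|A|-1-\Delta=z-k>z/2$ non-neighbors in $A$, and at most $0.12\Delta$. Let it pick one of them uniformly at random. Each vertex is picked at most $0.24\Delta/z$ times in expectation. We test that it is picked at most $0.25\Delta/z$ times; note that $\Delta/z=\Omega(1/\alpha)$. A vertex can evaluate this test once each non-neighbor has told it its position in that non-neighbor's list and the length of the list. If all tests are passed, a maximal matching of the picked non-edges has size at least $|A|/(0.5\Delta/z+2)\ge z$.

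\emph{The case $z\le2k$.} We use a kernel of the type in \cite{BG93}. Let $T$ be the set of vertices with at least $2z$ non-neighbors in $A$, and let each of them mark $2z$ of its non-edges. If $|T|\ge2z$, the non-edges marked by any $2z$ vertices of $T$ contain a matching of size $z$. If $4z^2$ non-edges avoid $T$, any $4z^2$ of them contain such a matching. Both matchings are found greedily. Otherwise the head collects all marked non-edges and all non-edges avoiding $T$. In each case it receives $O(z^2)=O(\Delta)$ non-edges.

In the last case, if a partition exists then some optimal one uses only collected non-edges. Indeed, suppose that a class contains an uncollected non-edge, with an end $v\in T$. At most $2z$ vertices, including $v$, lie in non-singleton classes. So one of the non-edges marked by $v$ leads to a singleton. Moving $v$ there does not increase the sum of squares, and it reduces the number of uncollected non-edges in use. The same argument applies to partitions into more than $c$ classes, so the head can compute $\max\{\chi(G[A]),c\}$.

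\emph{Wide classes.} Let $S$ be wide and let $s=|S|$. Each vertex has at most $0.11\Delta$ external neighbors, so $s\ge6$. By optimality, a vertex in a class of size $t$ has a neighbor in every class of size at most $t-2$. In particular, a singleton $u$ is completely joined to all classes of size at least $3$. It also has a neighbor in each other class of size at most $2$. If not, we could add $u$ to that class and split one vertex off $S$, changing the sum of squares by at most $4-(2s-2)<0$. This proves (b). As $\deg u\le c-1+k$, it also proves (c) and $d\ge0$, and it shows that $\sum(|C|-1)\le k$ over the classes $C$ of size at least $3$.

Let $j$ be the number of classes other than $S$ of size at least $s-1$. Then $(j+1)(s-2)\le k$. Each vertex of $S$ has neighbors in $c-1-j$ classes, so it has at most $k+j$ external neighbors. If $j\ge1$, then $s\le k/2+2$ and $sj\le1.5k$. This gives $s(k+j)\le k^2/2+3.5k<0.6\Delta$, a contradiction. So $j=0$, which proves (a) and the uniqueness of $S$.
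\end{proof}

If some almost-clique is not $c$-colorable, the algorithm reports that no coloring exists. We show that in all other cases it finds a $c$-coloring. The $c$ classes of each almost-clique will receive $c$ different colors.

\subsection{Units, Levels and Weights}\label{sec:units}
If there is a wide class $S$, then $0.6\Delta<k|S|\le k(k+1)$. So $k>0.7\sqrt\Delta$, and the gap of $S$ is less than $0.4k+1$. We give each almost-clique, and its wide class if it has one, a \emph{level}:
\[
0\ \text{ if it has no wide class},\qquad 1\ \text{ if }d>\Delta^{1/4},\qquad 2\ \text{ if }2\le d\le\Delta^{1/4},\qquad 3\ \text{ if }d\le1 .
\]
A wide class of level $1$ or $2$ is \emph{attached} to another almost-clique $A$ of positive level if it is adjacent to more than $0.91\Delta$ vertices of $A$. It has fewer than $\Delta$ external edges, so it is attached to at most one almost-clique.

\begin{observation}\label{obs:few}
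Let $A$ have a wide class $S$ with gap $d$. The number of other non-singleton classes of $A$, plus the number of classes attached to $A$, is at most $4d/3$. Also, $S$ has at most $c-2$ external edges.
\end{observation}
\begin{proof}
Any two vertices of $A$ have at least $0.77\Delta$ common neighbors in $A$. Hence each class being counted contributes to the quantity in Lemma~\ref{lem:classes}(c) for at least $0.75\Delta$ singletons. There are at most $\Delta$ singletons, and the first claim follows. If $d\ge1$, then $S$ has at most $k^2\le c-2$ external edges. If $d=0$, the first claim and Lemma~\ref{lem:classes}(b) show that $A$ is a reducer.
\end{proof}

A class attached to $A$ has at most $k(k-1)$ external edges. So more than $k$ classes of $A$ contain no neighbor of it. Since $4d/3+1\le k$, we can greedily give each attached class its own \emph{partner}: a singleton of $A$ to which it is not adjacent. The leader does this after collecting the $O(n)$ external edges of all wide classes.

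\paragraph{Units.}
A singleton of $A$ is an \emph{ordinary vertex} if it is not a partner and has at most $\rho^5\Delta$ external neighbors. Let $K_A$ be the set of ordinary vertices of $A$. By Lemma~\ref{lem:acd}(i), $|K_A|=\Delta-O(\rho\Delta)$. Everything else is grouped into \emph{units}, each of which receives one color. The units are:
\begin{itemize}
\item the individual vertices outside all almost-cliques;
\item the unions of an attached class with its partner;
\item the remaining classes, including the empty ones, that are not ordinary vertices.
\end{itemize}
Each unit is an independent set, and there are at most $n$ units. A unit \emph{belongs to} the almost-cliques from whose classes it is formed. Exactly $c-|K_A|$ units belong to $A$. An unattached wide class is called a \emph{hub}. We color in the following seven stages:
\begin{center}
all units except hubs;\quad the sets $K_A$ of level $0$;\\
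the hubs of level $1$;\quad the sets $K_A$ of level $1$;\\
the hubs of level $2$;\quad the sets $K_A$ of level $2$;\\
the hubs and the sets $K_A$ of level $3$, together.
\end{center}

\paragraph{Weights.}
Let $x$ be a unit or an ordinary vertex. If $x$ is colored at an earlier stage than $K_A$ and does not belong to $A$, let $w_A(x)$ be the number of vertices of $K_A$ adjacent to $x$. Otherwise let $w_A(x)=0$. Then
\begin{equation}\label{eq:weights}
\sum_Aw_A(x)\le\Delta,\qquad w_A(x)\le0.91\Delta,\qquad \sum_xw_A(x)=O(\alpha\Delta^2).
\end{equation}
The last sum is at most $d\Delta$ if $A$ has gap $d$. The middle bound holds for outside vertices by Lemma~\ref{lem:acd}(ii), and for classes that are not wide by definition. It holds for hubs of levels $1$ and $2$ because they are unattached, and hubs of level $3$ have weight zero. An attached class and its partner have at most $0.09\Delta+k$ edges leaving their two almost-cliques.

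Call $x$ \emph{heavy} for $A$ if $w_A(x)>\rho\Delta$. Only units can be heavy, and $O(\rho^5\Delta)$ of them are heavy for a given $A$. Let $\hw_A(x)=0$ if $x$ is heavy for $A$, and $\hw_A(x)=w_A(x)$ otherwise. The \emph{load} of a color $q$ on $A$ is the sum of $\hw_A(x)$ over all $x$ colored $q$. A partial coloring is \emph{frugal} if all loads are $O(\tau)$. A union of $O(1)$ frugal colorings is frugal.

Two units \emph{conflict} if they are joined by an edge, belong to the same almost-clique, or are heavy for the same almost-clique. We always give conflicting units different colors. Each unit is simulated by one node, which learns the edges and weights of the unit. The head of $A$ learns $w_A$. The lists of heavy units have total length $O(n)$ and are announced. All of this takes $O(1)$ rounds.

\begin{observation}\label{obs:block}
Suppose that the stages before that of $K_A$ have been colored frugally, and that $q$ is not the color of a unit belonging to $A$. Then at most $0.92\Delta$ vertices of $K_A$ have a neighbor colored $q$.
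\end{observation}
\begin{proof}
At most one unit of color $q$ is heavy for $A$, so the number is at most $0.91\Delta+O(\tau)$.
\end{proof}

Let $V_{sp}$ be the set of vertices that lie outside all almost-cliques and are heavy for none. Two of them conflict only if they are adjacent. For any other unit $x$, let $\delta(x)$ count the units that conflict with $x$ and the ordinary neighbors of $x$ from earlier stages.

\begin{lemma}\label{lem:degrees}
A unit $x\notin V_{sp}$ that is not a hub has $c-\delta(x)\ge\rho\Delta/3$. A hub $x$ with gap $d\ge2$ has $c-\delta(x)\ge(d-1)(k-2)$.
\end{lemma}
\begin{proof}
If $x$ is heavy for $A$, it gains $O(\rho^5\Delta)$ conflicts. But more than $\rho\Delta$ of its edges then lead to $K_A$, and these contribute nothing to $\delta(x)$. So each such $A$ gives a net saving of at least $\rho\Delta/2$. A heavy outside vertex therefore has $\delta(x)\le\Delta-\rho\Delta/2$. A unit formed from classes, other than a hub, has $\delta(x)\le0.6\Delta+O(\rho\Delta)$.

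In an almost-clique with a hub, every singleton other than a partner is ordinary, by Lemma~\ref{lem:classes}(c). By Observation~\ref{obs:few}, at most $2d$ other units belong to it. So the hub has $\delta(x)\le k(k+1-d)+2d$, and the claim follows from $c\ge k^2+2$.
\end{proof}

\section{$(\Delta+1-k)$-Coloring in $O(1)$ Rounds}\label{sec:color}
\subsection{Creating Repeated Colors for the Sparse Vertices}
\begin{lemma}\label{lem:slack}
Let $H=G[V_{sp}]$. In $O(1)$ rounds one can compute a frugal proper partial coloring of $H$ with $O(\alpha^2\Delta)$ colors such that, whenever $\deg_Hv\ge c$, at least $k$ colors appear twice or more in $N_H(v)$.
\end{lemma}
\begin{proof}
All neighborhoods in this proof are taken in $H$. Apply Lemma~\ref{lem:partition}, including the functions $\hw_A/\Delta$ in $\mathcal F$. Put $D=\lceil2\Delta/m\rceil\ge\Delta^{0.4}$ and $Q=\lceil\alpha^2D\rceil$. Each vertex has at most $D$ neighbors in each block $B$, and $\hw_A(B)=O(\alpha\Delta^2/m)$. If $\deg_Hv\ge c$, then
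\[
m\,|N(v)\cap B|\ge\Delta-2\Delta^{0.9}\qquad\text{and}\qquad 2m^2e(N(v)\cap B)\le(1-\alpha)\Delta^2+2\Delta^{1.95},
\]
where the second bound uses Lemma~\ref{lem:acd}(iii). So $N(v)\cap B$ contains at least $\alpha D^2/20$ non-edges.

Give each block two private palettes of $Q$ colors, one for each sample of $\mathsf{TwoSamples}$. The variable $X_u$ is a subset of the palette of $u$'s block, containing each color independently with probability $1/D$. Unassigned variables are read as empty sets. To \emph{apply} a sample, go through the colors in order. An uncolored vertex $u$ takes color $q$ if $q\in X_u$ and no neighbor of $u$ has $q$ in its set. We apply the retained part of the first sample and then the second sample. The tests are:
\begin{enumerate}
\item For all $v,B$: at most $2Q$ vertices of $N(v)\cap B$ have a nonempty set.
\item For all $A,q$: the vertices $u$ with $q\in X_u$ have total $\hw_A$-weight at most $2\tau$.
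\item For all $v,B$ with $\deg_Hv\ge c$: applying the sample creates at least $\alpha^4D$ repeated colors in $N(v)\cap B$.
\end{enumerate}
The first two are packing tests, with means at most $Q$ and $O(\alpha\Delta)$. The third is evaluated by the node of Lemma~\ref{lem:partition}(iii). For the second sample, it is evaluated starting from the coloring left by the first.

It remains to check that the third test fails with negligible probability. For either sample, at most $2Q$ vertices of $N(v)\cap B$ are colored at the start. Expose the colors one at a time. As long as at most $4Q$ of these vertices are colored, at least $\alpha D^2/20-4QD\ge\alpha D^2/30$ non-edges $uu'$ of $N(v)\cap B$ have both ends uncolored. With probability at least $D^{-2}(1-1/D)^{3D}\ge1/(21D^2)$, the vertices $u,u'$ are the only ones in $(N(v)\cup N(u)\cup N(u'))\cap B$ whose sets contain the next color. These events are disjoint for different non-edges. So the next color is repeated with conditional probability at least $\alpha/630$.

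By comparison with a binomial variable, and except with negligible probability, we get $\alpha Q/1260\ge\alpha^4D$ repeated colors unless the bound $4Q$ is exceeded. The latter requires the first test to fail, which also has negligible probability.

The third test is passed by one of the samples for each block. In total, $v$ sees at least $m\alpha^4D\ge k$ repeated colors.
\end{proof}

\subsection{Frugal $(\deg+1)$-List Coloring}
\begin{lemma}\label{lem:frugal}
Let $H$ be a graph on a set $U$ of units, with lists $L(v)\subseteq\{1,\dots,c\}$ of size at least $\max\{\deg_Hv+1,\ell\}$. Suppose that $\hw_A(U)\le W$ for all $A$, where $W=O(\rho^5\ell\Delta+\tau)$. Then a frugal proper list coloring of $H$ can be computed in $O(1)$ rounds.
\end{lemma}
\begin{proof}
If $\ell\le\rho^{-4}$, then $W=O(\tau)$. Every coloring is frugal, and we use \cite{CCDM23}. Otherwise we color part of $U$ frugally and leave an instance of the lemma with parameter $\ell'=\rho\ell/4$. At most $200$ such iterations are needed, so the hidden constants stay bounded.

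\emph{Step (I): choosing the left-over set.} Select each vertex with probability $\rho$. We test that each $v$ with $\deg_Hv\ge|L(v)|/2$ has at least $\rho|L(v)|/4$ selected neighbors. We also test, for each $A$, that the selected vertices have $\hw_A$-weight at most $2\rho W+\tau$. Run $\mathsf{TwoSamples}$, and let $U'$ be the set of vertices selected in the retained first sample or in the second sample.

Then $\hw_A(U')=O(\rho^5\ell'\Delta+\tau)$, and every $v$ has at most $(1-\rho/4)|L(v)|$ neighbors in $U\setminus U'$. Hence, however we color $U\setminus U'$, what remains on $U'$ is an instance with parameter $\ell'$.

\emph{Step (II): coloring most of $U\setminus U'$.} Let $g=\lceil\rho^3\ell\rceil$. Give each vertex of $U\setminus U'$ and each color an independent uniform label in $\{1,\dots,g\}$. Each such vertex $v$ tests that its list has more colors with its label than it has neighbors with its label. The first number has mean $|L(v)|/g\ge\rho^{-3}/2$, and the mean of the second is at most $1-\rho/4$ times as large. So this test fails with probability $e^{-\Omega(1/\rho)}$. The head of each $A$ tests that every label has $\hw_A$-weight at most $2W/g+\tau=O(\tau)$.

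Choose the labels by Lemma~\ref{lem:seed}. Let $Z\subseteq U\setminus U'$ consist of the vertices whose test failed, and those with positive $\hw_A$-weight for some $A$ whose test failed. Weights are integers, so a failed test adds $O(\Delta^2)$ vertices, and we may assume $|Z|\le n/\Delta$. Restrict each other vertex of $U\setminus U'$ to the colors with its label, drop the edges between different labels, and apply \cite{CCDM23}. Every color is confined to one label, so the result is frugal.

\emph{Step (III): coloring $Z$.} The leader collects $H[Z]$ with its current lists and its weights. By Step (I), each current list has at least $\ell'$ more colors than its vertex has neighbors in $Z$. For $Y\subseteq Z$, call a proper list coloring of $Y$ \emph{good} if its own loads are all at most $2\tau$. Let $\nu(Y)$ be the number of good colorings, so that $\nu(\emptyset)=1$. We prove by induction on $|Y|$ that
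\[
\nu(Y)\ge(\ell'/2)\,\nu(Y\setminus\{v\})\qquad\text{for all }v\in Y .
\]
This shows that $Z$ has a good coloring, which the leader then finds.

Take a uniformly random good coloring of $Y\setminus\{v\}$, and let $h=600$. By the induction hypothesis, $h$ given distinct vertices all have color $q$ with probability at most $(2/\ell')^h$. Fix $A$ and $q$, and consider the sum of $\hw_A(u_1)\cdots\hw_A(u_h)$ over all ordered $h$-tuples of distinct vertices colored $q$. Its expectation is at most $(2W/\ell')^h$. If the load of $q$ on $A$ exceeds $2\tau-\rho\Delta$, the sum is at least $(2\tau-h\rho\Delta)^h\ge\tau^h$. Since $2W/(\ell'\tau)=O(\rho^3)$, Markov's inequality bounds the probability of this event by $\rho^h\le\Delta^{-3}$.

By \eqref{eq:weights}, there are at most $\Delta^2$ pairs $(A,q)$ with $\hw_A(v)>0$. So with probability at least $1/2$, none of their loads exceeds $2\tau-\rho\Delta$. In that case every proper extension to $v$ is good, and there are at least $\ell'$ of them.
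\end{proof}

\subsection{Coloring the Ordinary Vertices}
\begin{lemma}\label{lem:cliques}
Fix a level $\lambda\le2$, and suppose that all stages before that of its sets $K_A$ have been colored frugally. In $O(1)$ rounds the coloring can be extended properly and frugally to these sets, so that the classes of each almost-clique of level $\lambda$ have different colors.
\end{lemma}
\begin{proof}
Let $P_A$ be the set of colors not used by the units belonging to $A$, so that $|P_A|=|K_A|$. A color of $P_A$ is \emph{free} at $v\in K_A$ if no colored neighbor of $v$ has it. At most $\rho^5\Delta$ colors of $P_A$ are not free at a given $v$. By Observation~\ref{obs:block}, each color of $P_A$ is free at $0.07|K_A|$ or more vertices.

\emph{Cutting into pieces.} Let $b=1/\rho$. The variable $X_A$ consists of independent uniformly random partitions of $K_A$ and of $P_A$, with the same prescribed sequence of part sizes, all between $b$ and $2b$. Two corresponding parts form a \emph{piece}. Let $P(v)$ be the set of colors in the piece of $v$. The tests are:
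\begin{enumerate}
\item For each $v$: at most $b/100$ colors of $P(v)$ are not free at $v$.
\item For each $A$ and $q\in P_A$: the color $q$ is free at $b/20$ or more vertices of its piece.
\item For each $v$ and each color $q$: at most $\log\Delta$ external neighbors $u$ of $v$ have $q\in P(u)$.
\item For each $A'$ of higher level and each $q$: the vertices $u$ with $q\in P(u)$ have $\hw_{A'}$-weight at most $2\tau$.
\end{enumerate}
For the second test, assign the colors of $P_A$ to distinct nodes of $K_A$, and let each learn where its color is free. The first two tests fail with probability $e^{-\Omega(b)}$, by hypergeometric tail bounds. Any $j$ given vertices all have $q$ in their pieces with probability at most $(4b/\Delta)^j$. So the third test fails with probability at most $(4\rho^4)^{\log\Delta}$. In the fourth, each variable contributes at most $2b\rho^5\Delta\le\rho\Delta$, and the mean is $O(\alpha b\Delta)=o(\tau)$.

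A \emph{clash} is a pair $(uv,q)$, where $uv$ is an edge between two different sets $K_A$ of this level and $q\in P(u)\cap P(v)$. Let the \emph{size} of an outcome be the number of clashes plus the number of pairs $(v,q)$ with $q\in P(v)$ not free at $v$. The size is a sum of locally computable costs, and its expectation is $O(n\rho^5b^2)=o(n)$.

Run $\mathsf{TwoSamples}$. In its first step, use as the cost the size plus $\Delta^a$ times the number of failed tests; the selected sample then has cost at most $n$. Use the second sample on the discarded variables and the first sample elsewhere. Tests 1 and 2 now hold everywhere, since each reads a single variable. The packing tests 3 and 4 hold with their bounds doubled. For large $a$, so few variables are replaced that the size is still $O(n)$. The leader collects all clashes and all non-free pairs within pieces.

An \emph{assignment} matches the vertices of each piece bijectively to its colors, using only free pairs. It \emph{realizes} the clash $(uv,q)$ if both $u$ and $v$ get color $q$. By test 4, every assignment is frugal. So it suffices to show that some assignment realizes no clash, and the leader can then find one.

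\emph{Existence.} Assignments exist by Hall's theorem. In a piece, a nonempty set of at most $b/20$ colors has enough neighbors by test 2. A larger set contains a free color for every vertex by test 1.

For a set $\Gamma$ of clashes, let $\Omega_\Gamma$ be the set of assignments that realize no clash of $\Gamma$. Put $p=1250/b^2$. We prove by induction on $|\Gamma|$ that each clash is realized by at most $p|\Omega_\Gamma|$ members of $\Omega_\Gamma$. Since $p<1$, adding the clashes one at a time then keeps $\Omega_\Gamma$ nonempty.

Fix a clash $(uv,q)$. Obtain $\Gamma'$ from $\Gamma$ by removing the clashes that involve $u$ or $v$, and the clashes of color $q$ that involve a vertex in the piece of $u$ or of $v$. By test 3, at most $16b\log\Delta$ clashes are removed. Either $\Gamma'=\Gamma$ or the induction hypothesis applies to $\Gamma'$. In both cases
\[
|\Omega_\Gamma|\ge(1-16pb\log\Delta)\,|\Omega_{\Gamma'}|\ge|\Omega_{\Gamma'}|/2 .
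\]
Take a member of $\Omega_\Gamma$ that realizes $(uv,q)$. The piece of $u$ has at least $b/20-b/100=b/25$ vertices $u'$ such that $q$ is free at $u'$ and the color of $u'$ is free at $u$; we allow $u'=u$. There are likewise $b/25$ choices of $v'$ in the piece of $v$. Swapping the colors of $u,u'$ and those of $v,v'$ gives a member of $\Omega_{\Gamma'}$. This member determines $u'$ and $v'$, as the vertices colored $q$ in the two pieces, and hence it determines the original assignment. So at most $(25/b)^2|\Omega_{\Gamma'}|\le p|\Omega_\Gamma|$ members of $\Omega_\Gamma$ realize the clash.
\end{proof}

\subsection{Coloring the Last Level}
\begin{lemma}\label{lem:last}
A frugal coloring of the first six stages can be extended to a $c$-coloring of $G$ in $O(1)$ rounds.
\end{lemma}
\begin{proof}
Let $A$ have level $3$. By Observation~\ref{obs:few}, at most one unit other than its hub belongs to $A$. The hub and the vertices of $K_A$ are the \emph{objects} of $A$. They must be colored bijectively with the set $P_A$ of colors not used by that other unit, and $|P_A|\ge c-1$.

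Each external edge at an object is a \emph{constraint}. It either requires objects of two almost-cliques to differ, or forbids a fixed color. We ignore constraints that forbid a color outside $P_A$. There are $O(\Delta)$ constraints per almost-clique, so the leader can collect them all. The instance has three properties:
\begin{enumerate}
\item[(1)] each ordinary vertex has at most one constraint, and each hub has at most $c-2$;
\item[(2)] no fixed color is forbidden at more than $0.92\Delta$ vertices of one $K_A$;
\item[(3)] each $K_A$ has $c-1$ vertices or contains a vertex with no constraint.
\end{enumerate}
Property (1) follows from Lemma~\ref{lem:classes}(c) and Observation~\ref{obs:few}, and (2) is Observation~\ref{obs:block}. For (3), suppose that a second unit belongs to $A$. As in the proof of Observation~\ref{obs:few}, it uses up the gap of at least $0.75\Delta$ singletons. These have no external neighbor outside that unit, so the ordinary ones among them have no constraint.

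We show that every instance with these properties is solvable, by induction on the number of almost-cliques. Fix $A$, and suppose that all other almost-cliques are colored. By (1), the hub of $A$ can be colored. By Hall's theorem, $K_A$ can then be colored unless one color is forbidden at all its vertices. So we delete $A$ and its constraints, and rule out this event as follows.

Nothing is needed if some vertex of $K_A$ has no constraint, or if two of its vertices have different fixed forbidden colors. Otherwise, by (2), at least two vertices of $K_A$ are constrained by uncolored objects. If two distinct objects occur, we add a constraint between them; this is unnecessary when they lie in the same almost-clique. If only one object occurs, then it is a hub by (1). By (1) and (3), some vertex of $K_A$ then has a fixed forbidden color, and we forbid this color at that hub.

Each object that gains a constraint has just lost one, and no ordinary vertex gains a fixed forbidden color. So the smaller instance still satisfies (1)--(3), and each of its solutions extends to $A$.
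\end{proof}

\subsection{The Complete Algorithm}
\begin{mdframed}[backgroundcolor=gray!15]
\textbf{Algorithm $\mathsf{FewColors}(G,c)$}
\begin{enumerate}
\item Perform the reductions of Lemma~\ref{lem:reduce}.
\item Compute the almost-cliques and their classes. If some almost-clique is not $c$-colorable, report that no coloring exists. Otherwise form the units.
\item Apply Lemma~\ref{lem:slack}, and color the rest of $V_{sp}$ by Lemma~\ref{lem:frugal}.
\item For $\lambda=0,1,2$:
\begin{itemize}
\item Use Lemma~\ref{lem:frugal} to color the remaining units other than hubs (if $\lambda=0$), or the hubs of level $\lambda$ (if $\lambda>0$).
\item Use Lemma~\ref{lem:cliques} to color the sets $K_A$ of level $\lambda$.
\end{itemize}
\item Color level $3$ by Lemma~\ref{lem:last}, and undo the reductions.
\end{enumerate}
\end{mdframed}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Reductions preserve $c$-colorability, so a negative report is correct. It remains to check the hypotheses of the four applications of Lemma~\ref{lem:frugal}. In each of them, $H$ is the conflict graph on the units being colored. The list of a unit consists of the colors not yet used by its conflicting units and its ordinary neighbors.

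After Lemma~\ref{lem:slack}, an uncolored $v\in V_{sp}$ either has fewer than $c$ neighbors in $V_{sp}$ or sees $k$ repeated colors. In both cases its list is larger than its number of uncolored neighbors in $V_{sp}$. The list has at least $c/2$ colors, since only $O(\alpha^2\Delta)$ colors have been used. In the other three applications, the size of the list of $x$ exceeds its degree by at least $c-\delta(x)$. Lemma~\ref{lem:degrees}, the bounds on the weights, and the inequality $k>0.7\sqrt\Delta$ (valid whenever there is a hub) give the following parameters.
\[
\begin{array}{l|c|c}
\text{units being colored}&\ell&W\\\hline
\text{the rest of }V_{sp}&c/2&O(\rho^6\Delta^2)\\
\text{other units that are not hubs}&\rho\Delta/3&O(\rho^6\Delta^2)\\
\text{hubs of level }1&\Delta^{3/4}/2&\Delta^{3/2}\\
\text{hubs of level }2&\Delta^{1/2}/2&\Delta^{5/4}
\end{array}
\]
The last two rows use that a hub has positive weight only for almost-cliques of its own or a higher level. In every row $W=O(\rho^5\ell\Delta)$, as required.

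There are $O(1)$ steps, each of which takes $O(1)$ rounds, and the coloring stays frugal through the first six stages. The final coloring is proper. Indeed, units are independent sets, and the classes of an almost-clique have different colors. Every other edge is respected at the stage in which its later end is colored.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
We may again assume that $\Delta$ is large. Run $\mathsf{FewColors}(G,c_0)$, and suppose that it finds no coloring. Compute the almost-cliques of the input graph $G$ itself; they do not depend on the number of colors. The proof of Lemma~\ref{lem:classes} does not use the assumption on reducers, so it gives $\max\{\chi(G[A]),c_0\}$ for every $A$. Let $c$ be the largest of these numbers and $c_0+1$. Then $c\le\chi(G)\le\Delta+1$.

If $c=\Delta+1$, use \cite{CCDM23}. Otherwise $k=\Delta+1-c$ satisfies $1\le k<k_0$, so $k(k+1)\le k_0^2\le c-2$. Every reducer therefore has at most $c-2$ leaving edges, and Step~1 of $\mathsf{FewColors}(G,c)$ can be skipped. All almost-cliques are $c$-colorable, so the remaining steps produce a $c$-coloring, which is optimal.
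\end{proof}

\end{document}
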